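\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Proof of Chaos at Onset in Pattern-Forming Systems with
Spontaneously Broken Isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In homeotropic electroconvection the roll amplitude is coupled to the
Goldstone mode of the in-plane director. A repulsive torque between the
two destabilizes all rolls, but the evidence for chaos has been numerical
and experimental. We prove that such a torque always produces an invariant
set of positive topological entropy, for all values of the other
coefficients of the amplitude equations and in every sufficiently large
periodic box. The entropy is at least proportional to the distance from
onset. The result extends to the globally rotation-invariant equations.
\end{abstract}
\maketitle

A nematic layer with homeotropic anchoring and negative dielectric
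anisotropy passes through two instabilities when the voltage across it is
raised. In the first the director tilts and selects a direction
$\hat{\bf c}$ in the plane of the layer. In the second, convection rolls
appear. Nothing holds $\hat{\bf c}$ in place, so even very weak rolls can
turn it, and this suggested that the pattern may be disordered from the
start \cite{hdpk}. Such a state has been observed and is known as
soft-mode turbulence \cite{smt}.

Rossberg, Hertrich, Kramer and Pesch \cite{rhkp} derived the amplitude
equations for this symmetry class. They showed that all rolls are unstable
if the torque drives $\hat{\bf c}$ away from the wavevector, and they found
chaos in simulations. Later work on these equations dealt with defect
chaos, chevrons and defect lattices \cite{rk,kzk,sm}. It also showed that
in a weak magnetic field unstable rolls can give way to other ordered
states \cite{kzk}, so that their instability does not by itself imply
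chaos. The rigorous results concern well-posedness and attractors for a
variant of the model \cite{kkv}. To our knowledge chaotic motion has not
been proved for any values of the coefficients.

Here we prove it for all coefficients with a repulsive torque. We first
reduce the equations exactly to a few modes near the neutral curve. These
appear in short bursts, each of which reverses the deflection of the
director. We then compute the map from one pair of bursts to the next and
show that, for suitable wavevectors, it realizes arbitrary sequences of
two kinds of cycles. No numerical input is used. Whether the chaotic motion
attracts typical initial conditions, and whether it is extensive, are
separate questions that we do not settle.

For normal rolls the scaled equations of Ref.~\cite{rhkp} for the complex
amplitude $A$ and the angle $\varphi$ of $\hat{\bf c}$ are
\begin{align}
\tau\partial_tA&=\bigl[1+\partial_x^2+\partial_y^2-2i\varphi\partial_y
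 -\varphi^2-|A|^2+i\beta(\partial_y\varphi)\bigr]A,\label{A}\\
\partial_t\varphi&=\partial_y^2\varphi+K\partial_x^2\varphi-h\varphi
 +\gamma\bigl[\varphi|A|^2-{\rm Im}(A^*\partial_yA)\bigr].\label{phi}
\end{align}
In the notation used there $\tau=\check\tau$, $K=\check K_3$,
$\beta=\check\beta_y$, $\gamma=-2\check\Gamma$ and
$h=\check H^2/\varepsilon$, where $\varepsilon$ is the distance from onset
and $\check H$ a stabilizing magnetic field. The torque is repulsive for
$\gamma>0$. The units of length and time are proportional to
$\varepsilon^{-1/2}$ and $\varepsilon^{-1}$, and those of $A$ and $\varphi$
to $\varepsilon^{1/2}$.

Our main result is the following.
{\it Let $\tau,K,\gamma>0$ and $\beta\in\mathbb R$ be arbitrary. There are
constants $L_0,h_0,S_0>0$, depending only on these four numbers, with this
property. For $0\le h\le h_0$, in every periodic rectangular box with both
sides at least $L_0$, Eqs.~(\ref{A},\ref{phi}) have a compact invariant set
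of classical solutions on which the flow has topological entropy at least
$S_0$.}
We will show that the same holds for the rotation-invariant equations
(\ref{riA},\ref{riphi}) below, which are the ones simulated in
\cite{rhkp}, with constants that are uniform for all small
$\varepsilon>0$. In physical units there is thus chaos with amplitude
$O(\varepsilon^{1/2})$ and entropy at least ${\rm const}\cdot\varepsilon$
in all boxes larger than ${\rm const}\cdot\varepsilon^{-1/2}$.

The condition on the sign of $\gamma$ cannot be dropped. For $\beta=-1$ and
$\gamma<0$ there is a Lyapunov functional \cite{rhkp}. All recurrent
solutions are then stationary, and every compact invariant set has zero
entropy.

We begin the proof with the choice of modes. At $\varphi=0$ the wavevectors
${\bf k}=(Q,P)$ on the unit circle are neutral. Take four distinct points
${\bf k}_j=(Q_j,P_j)$ on this circle with
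\begin{equation}
0<P_1<P_2,\qquad P_3=P_4=-p<0. \label{config}
\end{equation}
Their positions will be fixed later by conditions that survive small
displacements. After an arbitrarily small displacement that respects
(\ref{config}) we may assume two more properties:

(a) The ${\bf k}_j$ belong to a shifted lattice
${\cal L}={\bf k}_3+\Lambda$ that has no other point on the circle.

(b) They satisfy $\sum\nu_j{\bf k}_j=0$ and $\sum\nu_j=0$, with integers
$\nu_j$ that have no common factor and obey $|\nu_j|\ge2$.

To see this, write
${\bf k}_4-{\bf k}_3=x_1({\bf k}_1-{\bf k}_3)+x_2({\bf k}_2-{\bf k}_3)$.
No three of the points are collinear, so $x_1$, $x_2$ and $1-x_1-x_2$ are
nonzero. Move ${\bf k}_4$ slightly so that $x_{1,2}=\nu_{1,2}/\nu$, where
$\nu$ is a large prime that does not divide $\nu_1$. Then (b) holds with
$\nu_3=\nu-\nu_1-\nu_2$ and $\nu_4=-\nu$. Let $\Lambda$ be generated by
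$({\bf k}_{1,2}-{\bf k}_3)/\nu$. The conics through the four points form a
one-parameter family, which contains an interval of ellipses close to the
unit circle. Any fifth point lies on only one member of the family. Hence
all but countably many of these ellipses avoid the rest of ${\cal L}$. We
map one of them onto the unit circle by an affine map close to the
identity, and restore $P_3=P_4$ by a small rotation.

Fields $A$ with wavevectors in ${\cal L}$ and $\varphi$ with wavevectors in
$\Lambda$ form an invariant space. In it the growth rates at
$A=\varphi=h=0$ are $(1-|{\bf k}|^2)/\tau$ for ${\bf k}\in{\cal L}$ and
$-Kq_x^2-q_y^2$ for ${\bf q}\in\Lambda$. By (a) the only neutral variables
are the four Fourier coefficients $A_j$ of $A$ at ${\bf k}_j$ and the mean
value $\varphi_0$ of $\varphi$.

We use the center manifold theorem in the following form \cite{hi}.
Consider $\partial_tU={\sf L}U+{\sf R}(U,\lambda)$ in a Hilbert space, with
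${\sf L}$ self-adjoint and of compact resolvent, and with finitely many
parameters $\lambda$. Let ${\sf R}$ map the domain of ${\sf L}$ into the
Hilbert space, smoothly in $(U,\lambda)$, and let ${\sf R}$ and
$\partial_U{\sf R}$ vanish at $(0,0)$. Then for small $\lambda$ there is a
locally invariant graph over the kernel of ${\sf L}$ that contains all
solutions remaining small for all times. It has any prescribed finite
smoothness, jointly with $\lambda$, and inherits the isometric symmetries
of the equation.

To apply it we remove the factor $e^{i{\bf k}_3\cdot{\bf r}}$ from $A$ and
map the period cell linearly onto a fixed torus. We work in the Sobolev
space $H^2$, which is an algebra, with domain $H^4$. The parameters
$\lambda$ are $h$ and the changes of ${\bf k}_3$ and of the two basis
vectors of $\Lambda$. Until the last step we put $h=0$.

A translation by ${\bf r}_0$ combined with a phase shift $\chi$ adds
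$\vartheta_j=\chi+{\bf k}_j\cdot{\bf r}_0$ to the phase of $A_j$. Modulo
$2\pi$ this gives all $\vartheta$ with
$\sum\nu_j\vartheta_j\in2\pi\mathbb Z$, because the $\nu_j$ have no common
factor. In particular one can multiply a single $A_j$ by
$e^{2\pi i/\nu_j}\ne1$, so each subspace $A_j=0$ is invariant. Since
$\sum|\nu_j|\ge8$, the only cubic terms allowed in the equation for $A_j$
are $|A_l|^2A_j$.

Let $n=\sum|A_j|^2$. The equilibria $A=0$, $\varphi=\varphi_0$ lie on the
manifold. By the symmetries the slaved part of $A$ is therefore
$O(n^{3/2})$ and that of $\varphi$ is $O(n)$. At $\varphi_0=\lambda=0$
Eq.~(\ref{phi}) gives
\begin{equation}
\varphi=-\gamma\sum_{j\ne l}\frac{P_j+P_l}{2D_{jl}}\,A_jA_l^*\,
 e^{i({\bf k}_j-{\bf k}_l)\cdot{\bf r}}+O(n^2),\qquad
D_{jl}=K(Q_j-Q_l)^2+(P_j-P_l)^2 .
\end{equation}
Inserting this in (\ref{A}) and averaging (\ref{phi}), we find
\begin{align}
\tau\partial_tA_j&=\Bigl[1-Q_j^2-(P_j-\varphi_0)^2-\sum_lg_{jl}|A_l|^2
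 +O\bigl(n(n+|\varphi_0|+|\lambda|)\bigr)\Bigr]A_j,\label{redA}\\
\partial_t\varphi_0&=\gamma\sum_j(\varphi_0-P_j)|A_j|^2+O(n^2),
\label{redphi}
\end{align}
with $g_{jj}=1$ and
\begin{equation}
g_{jl}=2+\gamma\,\frac{(P_j+P_l)\,[2P_l-\beta(P_j-P_l)]}{2D_{jl}}
\qquad(j\ne l).\label{g}
\end{equation}
The remainder in (\ref{redA}) contains the factor $A_j$ because the terms
beyond cubic order vanish at $A_j=0$ and have first derivatives $O(n^2)$.

Next we move the four modes slightly off the circle. The deformation
$(Q,P)\to(a_1Q,a_2P+a_3)$ of ${\cal L}$ preserves $P_3=P_4$. For a point
that was on the circle it turns $1-|{\bf k}|^2$ into
$1-a_1^2(1-P^2)-(a_2P+a_3)^2$. By the inverse function theorem at
$(a_1,a_2,a_3)=(1,1,0)$, this can be any small quadratic polynomial in $P$.
For small $\delta>0$ we can thus arrange, with $\lambda=O(\delta^2)$, that
\begin{equation}
1-|{\bf k}_j|^2=\delta^2\rho_j,\qquad
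\rho_1=\rho_2=1,\qquad\rho_3=\rho_4=1+\delta^3 .
\end{equation}
We keep the names $P_j$ and $p$ for the deformed values and set
\begin{equation}
\kappa=\frac4{\gamma\tau},\quad \varphi_0=\delta v,\quad
|A_j|^2=\kappa\delta^2N_j,\quad N_j=e^{u_j},\quad N=\sum N_j,\quad
t=\frac{\tau s}{4\delta}.
\end{equation}
With a dot for $d/ds$, and for bounded $v$ and $N$,
Eqs.~(\ref{redA},\ref{redphi}) become
\begin{align}
\dot u_j&=P_jv+\frac\delta2\Bigl(\rho_j-v^2-\kappa\sum_lg_{jl}N_l\Bigr)
 +O(\delta^2N),\label{u}\\
\dot v&=-\sum_jP_jN_j+\delta vN+O(\delta^2N).\label{v}
\end{align}
The phases of the $A_j$ enter only through the remainders. It is essential
that these are proportional to $N$.

We now introduce variables $X,z,b,\eta$ and $w$ by
\begin{equation}
u_{1,2}=z+P_{1,2}X,\qquad u_{3,4}=z-pX-b\,\delta^{-3}\pm\eta,\qquad
\tfrac12v^2+N=\tfrac12+\delta w .\label{vars}
\end{equation}
With $\alpha=(P_1+p)/(P_2-P_1)$ one has
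$b\,\delta^{-3}=(1+\alpha)u_1-\alpha u_2-(u_3+u_4)/2$, and
(\ref{u},\ref{v}) yield
\begin{align}
\dot X&=v+O(\delta N),\qquad \dot z=-\delta^2w+O(\delta N),\label{Xz}\\
\dot w&=\tfrac12(1+v^2)N-\tfrac\kappa2\sum_{j,l}g_{jl}N_jN_l+O(\delta N),
\label{w}\\
\dot\eta&=\delta\Bigl[\tfrac\kappa4\sum_l(g_{4l}-g_{3l})N_l
 +O(\delta N)\Bigr],\label{eta}\\
\dot b&=\delta^4\Bigl[-\tfrac12\delta^3+\tfrac\kappa2\sum_lC_lN_l
 +O(\delta N)\Bigr],\label{b}
\end{align}
where
\begin{equation}
C_l=\tfrac12(g_{3l}+g_{4l})-g_{1l}+\alpha(g_{2l}-g_{1l}).\label{C}
\end{equation}
To leading order $X$ is the position of a particle in the exponential
potential $N$, as in the Toda description of laser spiking \cite{op}. It
bounces between two walls a distance $b/(p\delta^3)$ apart. A bounce on the
right is a burst of modes 1 and 2, whose mixture is set by $z$. A bounce on
the left is a burst of modes 3 and 4, whose mixture is set by $\eta$.

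We shall also need the invariant subspace $A_4=0$. Everything below applies
to it if $\eta$ and the conditions on it are omitted, and
$\frac12(g_{3l}+g_{4l})$ in (\ref{C}) is replaced by $g_{3l}$.

Consider an isolated burst of a pair $(j,l)=(1,2)$ or $(3,4)$ in the limit
$\delta=0$. The velocity $v$ runs monotonically through $(-1,1)$, with
$N=(1-v^2)/2$ and $|\dot v|=\bar PN$. Here
$\bar P=(1-\theta)|P_j|+\theta|P_l|$ and $\theta=N_l/N$. For the right
burst $\theta$ is the function of $v$ and $z$ determined by
\begin{equation}
\frac\theta{1-\theta}=e^{(P_2-P_1)X},\qquad
e^{z+P_1X}+e^{z+P_2X}=N .\label{theta}
\end{equation}
At fixed $v$ it decreases from 1 to 0 as $z$ goes from $-\infty$ to
$\infty$. For the left burst $\theta=1/(1+e^{2\eta})$, or $\theta=0$ if
$A_4=0$. The time integrals of $N_j$, of $N_l$ and of the right side of
(\ref{w}) are
\begin{align}
m_j&=\int_{-1}^1(1-\theta)\frac{dv}{\bar P},\qquad
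m_l=\int_{-1}^1\theta\,\frac{dv}{\bar P},\label{m}\\
G&=\int_{-1}^1\Bigl\{1-\Bigl[1+\frac\kappa2
 +\kappa(\bar g-1)\theta(1-\theta)\Bigr]N\Bigr\}\frac{dv}{\bar P},
\qquad \bar g=\frac{g_{jl}+g_{lj}}2 .\label{G}
\end{align}
If $\theta$ does not depend on $v$, then
\begin{equation}
G=\frac{4-\kappa-2\kappa(\bar g-1)\theta(1-\theta)}{3\bar P}.
\label{Gconst}
\end{equation}
We write $G_+(z)$ and $G_-(\eta)$ for the energy gains $G$ in the right and
the left burst, and define
\begin{equation}
J(z,\eta)=\frac\kappa4\sum_l(g_{4l}-g_{3l})m_l,\qquad
B(z,\eta)=\frac\kappa2\sum_lC_lm_l .\label{JB}
\end{equation}

The return map $\Pi$ of the section $X=-\delta^{-3/2}$, $v>0$ can be
expressed through these functions. Coordinates on the section are
$(w,z,\eta,b)$ and the phases of the $A_j$. On any compact set with $b>0$,
the map is defined and continuous for small $\delta$, and it changes the
coordinates by
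\begin{align}
\Delta w&=G_+(z)+G_-(\eta)+o(1),\label{Dw}\\
\Delta z&=-\frac{2b}{p\delta}\Bigl[w+G_+(z)+\tfrac12G_-(\eta)+o(1)\Bigr],
\label{Dz}\\
\Delta\eta&=\delta\,\bigl[J(z,\eta)+o(1)\bigr],\label{Deta}\\
\Delta b&=\delta^4\bigl[B(z,\eta)-b/p+o(1)\bigr].\label{Db}
\end{align}
The terms $o(1)$ tend to zero with $\delta$, uniformly on the compact set
and in the phases.

To prove this fix $0<\mu\le1/10$, and call a time interval with $N\le\mu$ a
flight. We may assume $|\delta w|\le1/10$. Indeed, as long as this holds
the estimates below give $\int N\,ds=O(1)$, hence $w=O(1)$ by (\ref{w}),
so the bound is never reached. In a flight we then have $|v|\ge3/4$. By
(\ref{u}) every $u_j$ is monotonic there, with $|\dot u_j|\ge|P_j|/2$, so
\begin{equation}
\int_{\rm flight}N\,ds\le2\mu\sum_j|P_j|^{-1}\label{flight}
\end{equation}
however long the flight lasts. During a flight $w$ therefore changes by
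$O(\mu)$ and $\eta$ by $O(\delta)$, and $|v|=1+O(\delta)+O(N)$.
Put $T=b/(p\delta^3)$. The orbit goes through five stages.

(1) A flight with $v>0$ lasts a time $O(\delta^{-3/2})$, until modes 1 and
2 have raised $N$ to $\mu$. By (\ref{Xz}), $z$ changes by
$O(\delta^{1/2})$. Modes 3 and 4 stay exponentially small.

(2) The right burst follows. The part $N\ge\mu$ of the limiting burst has
finite duration and crosses $N=\mu$ transversally. By continuous dependence
the orbit converges to it as $\delta\to0$.

(3) In a flight with $v<0$ modes 1 and 2 decay, while $(u_3+u_4)/2$ grows
from $-b\,\delta^{-3}+O(1)$ to $O(1)$ at the rate $p+O(\delta)+O(N)$. This
takes the time $T(1+O(\delta))$.

(4) The left burst follows, and converges to its limit as in (2).

(5) A flight with $v>0$ carries $X$ from $-T(1+O(\delta))$ back to the
section, which it meets transversally. No burst intervenes: (\ref{Xz})
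gives $z=O(\delta^{-1})$, so that $u_{1,2}\le-P_1\delta^{-3/2}/2$ on the
way. The duration is again $T(1+O(\delta))$.

We integrate (\ref{Xz})--(\ref{b}) over the five stages. By (\ref{flight})
the integrals of the terms containing $N$ equal their values
(\ref{m},\ref{G}) for the two limiting bursts, up to $O(\mu)+o(1)$. To the
same accuracy $w$ has the value $w+G_+$ in stage (3) and $w+G_++G_-$ in
stage (5), and these two stages give the leading part of $\Delta z$. Since
$\mu$ is arbitrary, (\ref{Dw})--(\ref{Db}) follow. The return time is
$2T(1+o(1))$.

The large factor $1/\delta$ in (\ref{Dz}) forces a bounded orbit to stay
close to a balance between gain and loss of energy. If there are two ways
of achieving the balance, the orbit can switch between them. This is the
idea of the anti-integrable limit \cite{aa}. We show that there is chaos if
two disjoint compact intervals $I_0$, $I_1$ have the following properties:

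(i) At one end of each interval $G_+(z)+G_-(\eta)>0$ for all $|\eta|\le1$,
and at the other end $G_+(z)+G_-(\eta)<0$ for all $|\eta|\le1$.

(ii) $B(z,\eta)>0$ for $z\in I_0$ and $|\eta|\le1$.

(iii) $J(z,1)>0>J(z,-1)$ for $z\in I_0\cup I_1$.

Choose a compact interval $W$ whose interior contains the range of
$G_-(\eta)/2$ for $|\eta|\le1$. If $W$ exceeds this range by little enough,
then $w+G_+(z)+G_-(\eta)/2$ has the signs in (i) for all $w\in W$. Let
$B\ge B_0>0$ for $z\in I_0$, and $|B|\le B_1$ for $z\in I_0\cup I_1$. Choose
an integer $M$ with $(M-1)B_0-B_1\ge MB_0/2$. Let ${\cal R}$ be the compact
part of the section given by
\begin{equation}
w\in W,\qquad z\in I_0\cup I_1,\qquad|\eta|\le1,\qquad
pB_0/4\le b\le3pB_1,
\end{equation}
with arbitrary phases. Call a sequence $\sigma_i\in\{0,1\}$ admissible if
$\sigma_i=0$ whenever $i$ is not a multiple of $M$. We claim that for small
$\delta$ every admissible sequence is realized by an orbit of $\Pi$ in
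${\cal R}$ with $z_i\in I_{\sigma_i}$.

The argument is of the kind used for covering relations \cite{zg}. Take
first $0\le i\le\ell$. Fix $w_0\in W$, $b_0=pB_0$, the initial phases, and
$(z_\ell,\eta_\ell)\in I_{\sigma_\ell}\times[-1,1]$. Regard
$(z_i,\eta_i)\in I_{\sigma_i}\times[-1,1]$ for $i<\ell$ as $2\ell$ unknowns.
They determine points $\xi_i$ of the section recursively. The point
$\xi_{i+1}$ has the coordinates $z_{i+1},\eta_{i+1}$, it takes $b$ and the
phases from $\Pi(\xi_i)$, and its $w$ is the point of $W$ nearest to the
$w$ of $\Pi(\xi_i)$.

All these points lie in ${\cal R}$. For by (\ref{Db}) and the choice of
$M$, the change of $b$ over a block of $M$ steps is $O(\delta^4)$, positive
if $b\le pB_0/3$, and negative if $b\ge2pB_1$. So $b$ cannot leave its
interval. The functions
\begin{equation}
z(\Pi(\xi_i))-z_{i+1},\qquad \eta(\Pi(\xi_i))-\eta_{i+1}
\qquad(0\le i<\ell)\label{mir}
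\end{equation}
are therefore defined and continuous on the whole box of unknowns.

By (\ref{Dz}) and (i) the first function has opposite signs on the two
faces where $z_i$ is an endpoint. By (\ref{Deta}) and (iii) the second has
opposite signs on the faces $\eta_i=\pm1$. The Poincar\'e--Miranda theorem
\cite{mir} states that continuous functions on a box, one for each
coordinate and each with opposite signs on the corresponding pair of faces,
have a common zero. At such a zero $\Delta z$ is bounded, so (\ref{Dz})
gives $w+G_++G_-/2=o(1)$. Then (\ref{Dw}) gives
$w+\Delta w=G_-/2+o(1)\in W$. Passing to the nearest point of $W$ has thus
changed nothing, and $\xi_{i+1}=\Pi(\xi_i)$.

The required smallness of $\delta$ does not depend on $\ell$. We may start
at any negative multiple of $M$, and compactness then gives the claim for
doubly infinite sequences.

Fix such a $\delta$. The points whose whole orbit lies in ${\cal R}$ form a
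compact invariant set. It contains $2^k$ orbits that separate pairwise by
at least the distance between $I_0$ and $I_1$ within $kM$ returns. The
topological entropy of $\Pi$ on it is hence at least $(\ln2)/M$. In the
time $t$ a return takes less than $2\tau B_1\delta^{-4}$. For an invariant
measure, the entropy of a flow is that of its return map divided by the
mean return time, and the topological entropy is the supremum over such
measures \cite{erg}. The flow therefore has entropy at least
\begin{equation}
S_0=\frac{\delta^4\ln2}{2\tau MB_1}.\label{S0}
\end{equation}
Since $z$ depends only on $|A_1|$ and $|A_2|$, the orbits differ in their
roll intensities and not merely by symmetry operations.

It remains to find wavevectors for which (i)--(iii) hold. The functions
$G_\pm$, $B$ and $J$ are continuous in the ${\bf k}_j$, and the conditions
are strict inequalities on compact sets. We can therefore ignore (a) and
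(b) in the search. There are two cases, because by (\ref{Gconst}) a burst
of a single mode gains energy for $\kappa<4$ and loses it for $\kappa>4$.
In both we use that, by dominated convergence in (\ref{G}),
\begin{equation}
G_+(+\infty)=\frac{4-\kappa}{3P_1},\qquad
G_+(-\infty)=\frac{4-\kappa}{3P_2}.\label{ends}
\end{equation}

For $\kappa<4$ we put $A_4=0$ and create a loss by placing modes 1 and 2
close together. Take $P_1=1/2$, $P_2=1/2+q$, $Q_{1,2}>0$ and
${\bf k}_{3,4}=(\mp\sqrt3/2,-1/2)$, and let $q\to0^+$. By (\ref{g}),
$g_{12}$ and $g_{21}$ are both asymptotic to the same positive multiple of
$q^{-2}$, and all other $g_{jl}$ are bounded. At $z=\pm1/q$,
Eq.~(\ref{theta}) gives $qX\to\mp2$, so that $\theta\to1/(1+e^{\pm2})$ for
each $v$. Hence $G_+(\pm1/q)\to-\infty$. On the other hand
$G_-=(4-\kappa)/(3p)$ and both limits (\ref{ends}) are positive. So (i)
holds with
\begin{equation}
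I_0=[1/q,Z],\qquad I_1=[-Z,-1/q],
\end{equation}
if first $q$ is taken small and then $Z$ large.

Furthermore $\alpha=1/q$, and (\ref{C}) gives
$(C_1,C_2,C_3)/(\alpha g_{21})\to(1,-1,0)$. All $m_l$ are at most 4. As
$\theta$ decreases with $z$, we have uniformly for $z\ge1/q$
\begin{equation}
m_1-m_2=2\int_{-1}^1(1-2\theta)\,dv+O(q)\ge4\tanh1+o(1).
\end{equation}
This proves (ii). Condition (iii) is absent.

For $\kappa\ge4$ we use all four modes and create a gain by making $P_1$
small. Take $Q_1>0>Q_2$, ${\bf k}_{3,4}=(\mp q,-\sqrt{1-q^2})$ and
$P_1=cq^2$. The positive constants $P_2$ and $c$ are fixed below, and then
$q\to0^+$. Now
\begin{equation}
g_{34}=g_{43}=2+\frac{\gamma p^2}{2Kq^2},
\end{equation}
and all other $g_{jl}$ are bounded. By (\ref{Gconst}) we have
$-c'q^{-2}\le G_-(\eta)<0$, with a constant $c'$ independent of $c$.
Together with (\ref{ends}) this makes $G_++G_-$ negative for large $|z|$
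and $|\eta|\le1$.

At fixed $z$ and $v$ there are two possibilities. If $N<e^z$, then
(\ref{theta}) gives $X\le-P_1^{-1}\ln(e^z/N)$. So $\theta$ is exponentially
small in $1/P_1$, and $P_1/\bar P\to1$. If $N>e^z$, we use that $X$ is
bounded above. Then $\limsup N_1\le e^z$, so $\theta$ stays away from zero
and $P_1/\bar P\to0$. Since $P_1/\bar P\le1$, dominated convergence yields
\begin{equation}
P_1G_+(z)\to r(z)=\int_{\{|v|<1,\;N<e^z\}}
 \Bigl[1-\Bigl(1+\frac\kappa2\Bigr)N\Bigr]dv .
\end{equation}
This is positive at $z_*=-\ln(1+\kappa/2)$ and at $z_*-1$. Choose $c$ so
that $cc'$ is smaller than both values. For small $q$ the sum $G_++G_-$ is
then positive at both points, and (i) holds for large $Z$ with
\begin{equation}
I_0=[z_*,Z],\qquad I_1=[-Z,z_*-1].
\end{equation}

As $q\to0$ we have $\alpha\to1/P_2$ and
$g_{31},g_{41}\to2-\gamma\beta/(2+2K)$, while $g_{21}$ tends to a limit of
the form $2+O(P_2^2)$. The limit of $C_1$ is therefore $1/P_2+O(1)$, and we
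fix $P_2$ so small that it is positive. The term $C_2m_2$ is bounded,
because $m_2\le2/P_2$. Finally $C_{3,4}=g_{34}/2+O(1)$ and $m_3+m_4=2/p$.
Thus $B\to+\infty$ uniformly, which proves (ii).

For $l=1,2$ one has $g_{4l}-g_{3l}=O(q)$ and $m_l\le2/P_1=O(q^{-2})$. With
$m_3-m_4=(2/p)\tanh\eta$ this gives, uniformly in $z$,
\begin{equation}
J=\frac\kappa{2p}(g_{34}-1)\tanh\eta+O(q^{-1}).
\end{equation}
At $\eta=\pm1$ the first term is of order $q^{-2}$, which proves (iii).

We have obtained chaos on one lattice ${\cal L}$ at $h=0$. To pass to
general boxes, keep $\delta$ and the coordinates (\ref{vars}) fixed and
vary $\lambda$. The reduced vector field depends smoothly on $\lambda$, and
$A_4=0$ remains invariant. The orbit segments starting in ${\cal R}$ have
bounded duration and cross the section transversally. On them the
amplitudes in use are bounded away from zero. Hence $\Pi$ changes
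uniformly little on ${\cal R}$. Our argument used only the continuity of
$\Pi$ and the smallness of the errors in (\ref{Dw})--(\ref{Db}). The bound
(\ref{S0}) consequently holds for all small $h$ and all shifted lattices
near ${\cal L}$.

The wavevectors allowed in a periodic box form a grid with spacings
$2\pi/L_x$ and $2\pi/L_y$. Round ${\bf k}_3$ and the two basis vectors of
$\Lambda$ to this grid. If $L_x$ and $L_y$ are large enough, the result is
one of those nearby lattices, and all its points belong to the grid. Its
solutions are periodic in the box. This completes the proof for
Eqs.~(\ref{A},\ref{phi}).

The globally rotation-invariant equations of Ref.~\cite{rhkp} contain in
addition the critical wavenumber $q_c$ and the coherence lengths
$\xi_{xx}$, $\xi_{yy}$. Put $a=\varepsilon^{1/2}/(q_c\xi_{yy})$ and
$\varrho=\xi_{xx}/\xi_{yy}$. In our units the director angle is $a\varphi$,
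the pattern is $Ae^{i\varrho x/a}$, and these equations read
\begin{align}
\tau\partial_tA&=\bigl[1+D_\parallel^2+D_\perp^2-|A|^2
 +i\beta(\partial_\perp\varphi)\bigr]A,\label{riA}\\
\partial_t\varphi&=K(\partial_x^2+\varrho^2\partial_y^2)\varphi
 +(1-K\varrho^2)\,\partial_\perp(\partial_\perp\varphi)
 -h\frac{\sin2a\varphi}{2a}-\gamma\,{\rm Im}(A^*D_\perp A).\label{riphi}
\end{align}
Here
\begin{align*}
\partial_\perp&=\cos(a\varphi)\,\partial_y
 -\varrho^{-1}\sin(a\varphi)\,\partial_x,\qquad
D_\perp=\partial_\perp-ia^{-1}\sin a\varphi,\\
D_\parallel&=\cos(a\varphi)\,\partial_x+\varrho\sin(a\varphi)\,\partial_y
 +i\varrho a^{-1}(\cos a\varphi-1),
\end{align*}
and the derivatives in $D_\parallel^2$ and $D_\perp^2$ do not act on
$\varphi$.

The right sides are smooth maps from $H^4$ to $H^2$ and depend smoothly on
$a$. They have the translation and phase symmetries, and at $a=0$ they
reduce to those of (\ref{A},\ref{phi}). So $a$ can be included among the
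parameters $\lambda$, and (\ref{S0}) holds for all small $a$. Imposing
periodicity on $Ae^{i\varrho x/a}$ instead of $A$ only shifts the grid to
which ${\bf k}_3$ is rounded. This proves the result for
(\ref{riA},\ref{riphi}) at all small $\varepsilon>0$.

The coefficients quoted in \cite{rhkp} for normal rolls in the nematic MBBA
correspond to $\tau\approx0.13$, $K\approx0.66$, $\beta\approx-0.98$ and
$\gamma\approx2.4$. They fall under the case $\kappa\ge4$. The conclusion
does not depend on their accuracy, since only the signs of $\tau$, $K$ and
$\gamma$ are used.

Chaos near a primary instability has long been associated with multiple
degeneracies, which are reached by tuning several coefficients
\cite{acst}. For the complex Ginzburg--Landau equation it has been obtained
in a limit of large dispersion \cite{otz}. In the present problem no
coefficient has to be tuned. Symmetry supplies the neutral mode
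$\varphi_0$, and a large box supplies the required wavevectors. A Goldstone
mode also underlies the chaos at onset seen in simulations of the
Nikolaevskiy equation \cite{nik}.

The limits of the result should be kept in mind. It concerns the amplitude
equations for normal rolls and not the full hydrodynamics. The solutions
constructed are periodic in space and are not claimed to be stable, so they
need not resemble the defect chaos of the simulations. The bound $S_0$ is
very small and does not grow with the box. An entropy proportional to the
system size has been proved for a one-dimensional quintic Ginzburg--Landau
equation with broken phase symmetry \cite{tz}. For
Eqs.~(\ref{A},\ref{phi}) this question remains open.

\end{document}
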